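\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{A sharp polymer approximation for spin systems on every even torus}
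\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jenssen and Keevash showed that, for fixed even $m$, a random weighted homomorphism from the torus $\Z_m^n$ to a fixed graph is within total variation distance $e^{-\Omega(m^n/n^2)}$ of a mixture of polymer models. We improve the error to $e^{-\Omega(m^{n-1}/\sqrt n)}$, and this exponent is best possible in both $m$ and $n$. Our bound is uniform over all even $m$ once $n$ is large. It holds for every finite spin system, with hard or soft interactions, and needs no symmetry between the dominant phases. As consequences we obtain the torpid mixing of $q$-colourings conjectured by Galvin, Kahn, Randall and Sorkin, and we show that Glauber dynamics for the hard-core model has mixing time $\exp(\Theta(m^{n-1}/\sqrt n))$. The proof combines a sampling argument on the hypercube with reflection positivity and a dimension-free isoperimetric inequality.
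\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Spin models}
Let $m\ge2$ be even and let $G=\Z_m^n$ be the discrete torus, with vertex set $V$. This graph is bipartite, with even class $\cE$ and odd class $\cO$. For $m=2$ it is the hypercube $Q_n$, of degree $d=n$, and otherwise it has degree $d=2n$.

A \emph{spin system} $(\lam,J)$ consists of activities $\lam_1,\dots,\lam_q>0$ and a symmetric matrix $J\in[0,1]^{q\times q}$ whose largest entry is $1$. (Any non-zero symmetric non-negative matrix can be rescaled to this form.) For a colouring $f:V\to[q]$ put
\[
W(f)=\prod_{v\in V}\lam_{f(v)}\prod_{uv\in E(G)}J_{f(u)f(v)},\qquad Z_G=\sum_fW(f),\qquad \mu(f)=\frac{W(f)}{Z_G}.
\]

\begin{example}
If $J$ is the adjacency matrix of a graph $H$, with loops allowed, then $\mu$ is the \emph{homomorphism model} of the weighted graph $(H,\lam)$. Taking $H=K_q$ gives proper $q$-colourings. Taking $H$ to be an edge with one loop gives the hard-core model.
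\end{example}

\begin{example}
The ferromagnetic and antiferromagnetic Potts models at a fixed positive temperature are spin systems in which every entry of $J$ is positive.
\end{example}

Write $\lam_X=\sum_{i\in X}\lam_i$. A \emph{pattern} is a pair $(A,B)$ of subsets of $[q]$ with $J_{ab}=1$ for all $a\in A$ and $b\in B$. Let $\eta$ be the maximum of $\lam_A\lam_B$ over all patterns, and let $\cD$ be the set of \emph{dominant} patterns, those attaining it. A colouring $f$ \emph{agrees} with $P=(A,B)$ at $v$ if $v\in\cO$ and $f(v)\in A$, or if $v\in\cE$ and $f(v)\in B$. The remaining vertices form the \emph{defect set} $S_P(f)$.

In high dimension one expects a typical colouring to agree almost everywhere with a single dominant pattern. For homomorphism models with $m$ fixed this was proved by Engbers and Galvin~\cite{EG}, and in a much more precise form by Jenssen and Keevash~\cite{JK}. Peled and Spinka~\cite{PS} proved long-range order on $\Z^n$ for general spin systems, provided that all dominant patterns are equivalent under symmetries. In this paper we find the correct error term in the theorem of Jenssen and Keevash, and we remove its restrictions on $m$ and on $J$. The governing quantity is
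\[
\Lambda=\Lambda(m,n)=\frac{m^{n-1}}{\sqrt n},
\]
the order of magnitude of the largest sphere in $G$.

\subsection{The defect polymer model}
We recall the construction from~\cite{JK}, which makes sense for any spin system. Fix $\alpha\in(0,1/2)$; in~\cite{JK} a particular small value is used. A \emph{polymer} is a non-empty set $\gamma\subseteq V$ that is connected in the square $G^2$ of $G$ and satisfies
\[
|N(\gamma\cap\cE)|,\ |N(\gamma\cap\cO)|<(1-\alpha)m^n/2 .
\]
Two polymers are \emph{compatible} if their distance exceeds $2$. For $P\in\cD$ and $S\subseteq V$ define
\[
w_P(S)=\eta^{-m^n/2}\sum_{f:\,S_P(f)=S}W(f),\qquad \Xi_P=\sum_{\Gamma}\prod_{\gamma\in\Gamma}w_P(\gamma),
\]
where $\Gamma$ ranges over sets of pairwise compatible polymers.

\begin{defn}\label{def:muhat}
Let $\hat\mu$ be the law of the colouring $f$ generated as follows.
\begin{enumerate}[nosep]
\item Pick $P\in\cD$ with probability proportional to $\Xi_P$.
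\item Pick $\Gamma$ with probability $\prod_{\gamma\in\Gamma}w_P(\gamma)/\Xi_P$.
\item Among colourings with $S_P(f)=\bigcup_{\gamma\in\Gamma}\gamma$, pick $f$ with probability proportional to $W(f)$.
\end{enumerate}
\end{defn}

The main theorem of~\cite{JK} says that $\|\hat\mu-\mu\|_{TV}\le e^{-\Omega(m^n/n^2)}$ for a fixed homomorphism model and a fixed even $m$, where the constant depends on $m$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every spin system and every $\alpha\in(0,1/2)$ there are $c>0$ and $n_0$ such that, for all $n\ge n_0$ and all even $m\ge2$,
\[
\|\hat\mu-\mu\|_{TV}\le e^{-c\,m^{n-1}/\sqrt n}
\qquad\text{and}\qquad
\Bigl|\frac{\eta^{m^n/2}}{Z_G}\sum_{P\in\cD}\Xi_P-1\Bigr|\le e^{-c\,m^{n-1}/\sqrt n}.
\]
\end{theorem}

For fixed $m$ this improves the exponent by a factor of order $n^{3/2}$. It also applies when $n$ is fixed and $m\to\infty$, and in every intermediate regime.

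The exponent cannot be improved. Call a colour $i$ \emph{safe} if $J_{ij}=1$ for all $j$. As in~\cite{JK}, call $(H,\lam)$ \emph{non-trivial} if it has at least two dominant patterns, or at least three when $H$ is bipartite.

\begin{theorem}\label{thm:lower}
For large $n$ we have $\|\hat\mu-\mu\|_{TV}\ge e^{-C\,m^{n-1}/\sqrt n}$ in each of the following cases, where $c,C>0$ depend only on the spin system.
\begin{enumerate}[label=(\roman*),nosep]
\item There is a safe colour, $|\cD|\ge2$, and $m\ge2$ is any even integer.
\item The system is the homomorphism model of a connected non-trivial weighted graph, and $m\le e^{cn}$ is even.
\end{enumerate}
\end{theorem}

Thus the distance is $\exp(-\Theta(\Lambda))$ for the hard-core model on every even torus. The same holds for every connected non-trivial weighted graph in the setting of~\cite{JK}.

\subsection{The structure of a typical colouring}
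Theorem~\ref{thm:main} follows from a structural result. Put $r=\min_i\lam_i/(2\lam_{[q]})$ and let $0<\eps\le r/4$. Call $X\subseteq[q]$ a \emph{dominant set} if it is one side of a dominant pattern. Given $f$, a vertex $v$ is \emph{regular of type $X$} if $X$ is a dominant set, $f(N(v))\subseteq X$, and each $i\in X$ is used on a proportion of $N(v)$ within $\eps$ of $\lam_i/\lam_X$. Each of these proportions is then at least $r$, so the type is unique.

For $P=(A,B)\in\cD$, a vertex is \emph{$P$-regular} if it is even and regular of type $A$, or odd and regular of type $B$. The \emph{colour components} of $f$ are the $G^2$-components of the sets $f^{-1}(i)\cap\cO$ and $f^{-1}(i)\cap\cE$ for $i\in[q]$.

\begin{defn}\label{def:ordered}
A colouring is \emph{$\eps$-ordered}, with pattern $P\in\cD$, if there is a \emph{core} $K\subseteq V$ with $|K|\ge(1-\eps)|V|$ such that
\begin{enumerate}[label=(\alph*),nosep]
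\item every vertex of $K$ is $P$-regular, and
\item vertices of $N(K)$ with the same colour and parity lie in the same colour component.
\end{enumerate}
\end{defn}

\begin{theorem}\label{thm:struct}
For every spin system and every $0<\eps\le r/4$ there are $c>0$ and $n_0$ such that, for all $n\ge n_0$ and all even $m\ge2$,
\[
\mu(f\text{ is not $\eps$-ordered})\le e^{-c\,m^{n-1}/\sqrt n}.
\]
\end{theorem}

The closest earlier bounds that we know of concern the hard-core model. Park~\cite{Park} showed that a proportion $\exp(-\Theta(2^n/\sqrt n))$ of the independent sets of $Q_n$ have equally many odd and even vertices, which is the same exponent in that special case. The work of Hadas and Peled~\cite{HP}, whose focus is small fugacity, bounds the probability that both classes are occupied with positive density by $\exp(-\Omega(m^{n-1}/n))$ when $m\le e^{cn}$.

By a \emph{symmetry} we mean either the swap $(A,B)\mapsto(B,A)$ or a permutation of the colours preserving $\lam$ and $J$. Letting $m\to\infty$ gives long-range order without the equivalence hypothesis of~\cite{PS}. The conclusion is less detailed than theirs, and does not say which pattern is selected.

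\begin{cor}\label{cor:gibbs}
In the setting of Theorem~\ref{thm:struct}, for each $n\ge n_0$ there are $P\in\cD$ and a Gibbs measure on $\Z^n$ under which every vertex is $P$-regular with probability at least $1-2\eps$. If each dominant pattern is moved by some symmetry, then the Gibbs measure is not unique.
\end{cor}

\subsection{Torpid mixing}
A Markov chain on colourings is \emph{$\beta$-local} if each step recolours at most $\beta m^n$ vertices. Its mixing time is the least $T$ after which, from every initial state, it is within total variation distance $1/e$ of $\mu$.

\begin{theorem}\label{thm:mix}
For every spin system there is $c>0$ such that the following holds for large $n$ and even $m$. Suppose that each dominant pattern is moved by some symmetry, or that $|\cD|\ge2$ and $m\le c\sqrt n$. Then every $(r/5)$-local chain with stationary distribution $\mu$ has mixing time at least $e^{c\Lambda}$.

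For the hard-core model at any fixed fugacity, the heat-bath Glauber dynamics has mixing time $\exp(\Theta(\Lambda))$, uniformly in even $m$.
\end{theorem}

For homomorphism models with $m$ fixed, the lower bound in~\cite{JK} is $e^{\Omega(m^n/n^2)}$. For general even $m$, the bound $\exp(m^{n-1}/(n^4\log^2m))$ was proved by Galvin~\cite{Gal} for the hard-core model and by Galvin, Kahn, Randall and Sorkin~\cite{GKRS} for $3$-colourings. The latter authors conjectured a bound essentially exponential in $m^{n-1}$ for $q$-colourings with $q>3$ \cite[Conjecture 1.5]{GKRS}, and Theorem~\ref{thm:mix} supplies one. Our proof bounds the time needed to leave a phase, so it does not rely on the existence of frozen colourings.

\subsection{Outline}
Section~\ref{sec:over} describes the strategy and derives Theorem~\ref{thm:main} from Theorem~\ref{thm:struct}. Section~\ref{sec:tools} states the known results that we use. We prove Theorem~\ref{thm:struct} for the hypercube in Section~\ref{sec:cube}, and for all other even tori in Sections~\ref{sec:chess} and~\ref{sec:contour}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:app} proves Theorem~\ref{thm:mix} and Corollary~\ref{cor:gibbs}. Section~\ref{sec:conc} records what is left open.

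\subsection{Notation and terminology}
For $X\subseteq[q]$ let $X^*=\{j:J_{ij}=1\text{ for all }i\in X\}$. By maximality, the dominant patterns are the pairs $(X,X^*)$ with $X$ a dominant set, and for such $X$ we have $X^{**}=X$. In particular $|\cD|\le2^q$. If $(A,B)$ and $(A',B')$ are distinct dominant patterns, then $A\not\subseteq A'$ or $B\not\subseteq B'$. The colourings with $S_P(f)=\emptyset$ show that $Z_G\ge\eta^{m^n/2}$.

Fix $\theta\in(0,1)$ such that each entry of $J$ is either $1$ or at most $\theta$. For a string $x$ of colours write $\lam^x=\prod_i\lam_{x_i}$. We always assume that $n$ is large. Implicit constants may depend on $(\lam,J)$, $\alpha$ and $\eps$, but never on $m$.

\section{Overview of the proof}\label{sec:over}

On the hypercube, a H\"older inequality shows that each irregular vertex costs a constant factor, up to a total error $e^{O(2^n/n)}$. A sparse sample of the colouring reveals the types of almost all other vertices. A union bound over samples then shows that the types are consistent outside a set of $\delta2^n/\sqrt n$ vertices, and such a set is too small to separate the hypercube.

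For larger $m$ we cover the torus by unit hypercubes, called blocks. The chessboard estimate shows that each disordered block costs $e^{-\Omega(1/\sqrt n)}$. The idea of passing from a torus of bounded side to a large torus in this way is due to Hadas and Peled~\cite{HP}, who used it for the hard-core model. At this point vertex isoperimetry would give only $\Omega(\Lambda)$ disordered blocks on an interface, and so would lose a factor $\sqrt n$ in the exponent. We show that interfaces are thick, in that they contain $\Omega(m^{n-1})$ such blocks. For this we smooth the configuration and apply isoperimetry in the solid cube.

We now reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:struct}. As in~\cite{JK}, say that $P\in\cD$ \emph{captures} $f$ if every $G^2$-component of $S_P(f)$ is a polymer. Let $p(f)$ be the number of patterns that capture $f$.

\begin{lemma}\label{lem:tv}
Let $\zeta=\mu(p\ne1)$ and $\bar p=\E_\mu p$. Then $\bar p=\eta^{m^n/2}\sum_P\Xi_P/Z_G$ and $|\bar p-1|\le2^q\zeta$. If $\zeta\le2^{-q-1}$ then
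\[
\zeta/6\le\|\hat\mu-\mu\|_{TV}\le2^{q+1}\zeta .
\]
\end{lemma}

\begin{proof}
If $S_P(f)=S$ then every edge disjoint from $S$ has interaction $1$. So, once the colours on $S$ are fixed, the sum defining $w_P(S)$ factorises over the vertices outside $S$. Each of these vertices has neighbours in at most one $G^2$-component of $S$. It follows that $w_P$ is multiplicative over $G^2$-components.

Hence $\eta^{m^n/2}\Xi_P$ is the total weight of the colourings captured by $P$, and $\hat\mu(f)=p(f)\mu(f)/\bar p$. The bounds follow from $0\le p\le2^q$ and $\|\hat\mu-\mu\|_{TV}=\E_\mu|p-\bar p|/(2\bar p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:struct}]
Let $\eps=\min\{r/4,\alpha/2\}\le1/8$. By Lemma~\ref{lem:tv} it suffices to show that $p(f)=1$ when $f$ is $\eps$-ordered. Let $P=(A,B)$ be the pattern of $f$ and $K$ its core. Since $N(S_P(f))$ is disjoint from $K$, it has size at most $m^n/8$, so $P$ captures $f$.

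Now let $P'=(A',B')$ be another dominant pattern, and suppose without loss of generality that there is a colour $k\in A\setminus A'$. Every even vertex of $K$ has a neighbour of colour $k$. These neighbours lie in a single colour component, and hence in a single $G^2$-component $\gamma$ of $S_{P'}(f)$. Then $|N(\gamma\cap\cO)|\ge|K\cap\cE|\ge(1-\alpha)m^n/2$, so $P'$ does not capture $f$.
\end{proof}

\section{Analytic and isoperimetric tools}\label{sec:tools}

\begin{lemma}[Finner~\cite{Fin}]\label{lem:finner}
Let $(U_j)$ be a family of subsets of a finite set $U$ that covers each element exactly $k$ times, and let $\phi_j:[q]^{U_j}\to[0,\infty)$. Then
\[
\sum_{x\in[q]^U}\lam^x\prod_j\phi_j(x_{U_j})\le\prod_j\Bigl(\sum_{y\in[q]^{U_j}}\lam^y\phi_j(y)^k\Bigr)^{1/k}.
\]
\end{lemma}

By Harper's theorem~\cite{Har}, every $U\subseteq V(Q_n)$ has $\Omega(\min\{|U|,2^n-|U|\}/\sqrt n)$ neighbours outside $U$. Applying this to unions of components gives the following.

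\begin{lemma}\label{lem:harper}
If $S\subsetneq V(Q_n)$ then some component of $Q_n-S$ contains all but $O(\sqrt n\,|S|)$ vertices of $Q_n$.
\end{lemma}

For $m\ge4$ and $t\in\Z_m^n$, the \emph{block} $\B_t=t+\{0,1\}^n$ induces a copy of $Q_n$. The hyperplanes $x_i=a$ and $x_i=a+m/2$ cut the torus into two halves. Given the colours on these hyperplanes, the halves are independent and have mirror-image distributions. Thus $\mu$ is reflection positive, and we have the following case of the chessboard estimate.

\begin{lemma}[\cite{FILS}, see also~\cite{Bis}]\label{lem:chess}
Let $m\ge4$ be even. Let $\phi\ge0$ be a function of the colours on $\B_0$ that is invariant under the reflections of $\B_0$, and let $\phi_t$ be its translate to $\B_t$. Then for every $T\subseteq\Z_m^n$,
\[
\E_\mu\prod_{t\in T}\phi_t\le\Bigl(\E_\mu\prod_{t\in\Z_m^n}\phi_t\Bigr)^{|T|/m^n}.
\]
\end{lemma}

The next lemma is the tensorisation of maximal correlation.

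\begin{lemma}[Witsenhausen~\cite{Wit}]\label{lem:tensor}
Let $(X_i,Y_i)$, $i\in[n]$, be independent pairs of finitely valued random variables, and let $C\ge1$. Suppose that $\Var g(X_i)\le C\,\E\Var(g(X_i)\mid Y_i)$ for all $i$ and all real $g$. Then the vectors $X=(X_i)$ and $Y=(Y_i)$ satisfy $\Var g(X)\le C\,\E\Var(g(X)\mid Y)$ for all real $g$.
\end{lemma}

Finally we need two facts about the solid cube $\cC=[0,M]^n$. For subsets of $\cC$, we write $|\cdot|$ for Lebesgue measure.

\begin{lemma}\label{lem:solid}
\begin{enumerate}[label=(\roman*)]
\item If $\phi:\cC\to\mathbb R$ is Lipschitz with mean $\bar\phi$, then $\int_\cC|\phi-\bar\phi|\le M\int_\cC\|\nabla\phi\|_2$.
\item Let $R_1,\dots,R_k\subseteq\cC$ be disjoint closed sets. If $x$ and $y$ lie in a common component of $\cC\setminus R_i$ for each $i$, then they lie in a common component of $\cC\setminus\bigcup_iR_i$.
\end{enumerate}
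\end{lemma}

\begin{proof}
The Maurey--Pisier inequality~\cite{Pis} states that $\E|g-\E g|\le\sqrt{\pi/2}\,\E\|\nabla g\|_2$ under the standard Gaussian measure. The uniform measure on $\cC$ is the image of this measure under a map with Lipschitz constant $M/\sqrt{2\pi}$, which gives (i).

Part (ii) is the Phragm\'en--Brouwer property. If $U,U'$ are open in $\cC$ and cover it, then $H_0(U\cap U')\to H_0(U)\oplus H_0(U')$ is injective, by the Mayer--Vietoris sequence and $H_1(\cC)=0$. This is the case $k=2$, and the rest follows by induction.
\end{proof}

\section{Order on the hypercube}\label{sec:cube}

In this section $G=Q_n$ and $0<\eps\le r/4$ is fixed. Our goal is the case $m=2$ of Theorem~\ref{thm:struct}.

\begin{prop}\label{prop:cube}
On $Q_n$ we have $\mu(f\text{ is not $\eps$-ordered})\le e^{-\Omega(2^n/\sqrt n)}$.
\end{prop}

\subsection{Irregular vertices}
Let $I(f)$ be the number of vertices that are not regular of any type. The next lemma is in the spirit of the entropy bounds of Kahn~\cite{Kahn}, Galvin and Tetali~\cite{GT}, and Engbers and Galvin~\cite{EG}. We use Finner's inequality in place of entropy, as did Lubetzky and Zhao~\cite{LZ}.

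\begin{lemma}\label{lem:irr}
There is a constant $c>0$ such that $\sum_fW(f)e^{cI(f)}\le\eta^{2^{n-1}}e^{O(2^n/n)}$. In particular $Z_{Q_n}\le\eta^{2^{n-1}}e^{O(2^n/n)}$.
\end{lemma}

\begin{proof}
By symmetry and Cauchy--Schwarz it suffices to bound $\sum_fW(f)e^{2cI_\cO(f)}$, where $I_\cO$ counts the irregular odd vertices. For $\sigma\in[q]^n$ let $\psi(\sigma)=\sum_j\lam_j\prod_{i=1}^nJ_{j\sigma_i}$. Let $\chi(\sigma)=1$ if a vertex whose neighbours are coloured by $\sigma$ is irregular, and $\chi(\sigma)=0$ otherwise. Sum over the colours of the odd vertices, and apply Lemma~\ref{lem:finner} to their neighbourhoods. This gives
\[
\sum_fW(f)e^{2cI_\cO(f)}\le\Bigl(\sum_\sigma\lam^\sigma\psi(\sigma)^ne^{2cn\chi(\sigma)}\Bigr)^{2^{n-1}/n}.
\]
We show that the inner sum is $O(\eta^n)$.

Let $X(\sigma)$ be the set of colours that occur at least $\sqrt n$ times in $\sigma$. If $X(\sigma)=X$ then $\psi(\sigma)\le\lam_{X^*}+O(\theta^{\sqrt n})$. Also, at most $q\sqrt n$ entries of such a string lie outside $X$, so the sum of $\lam^\sigma$ over these strings is at most $\lam_X^ne^{o(n)}$.

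The strings that are regular of type $X$ lie in $X^n$ and have $X(\sigma)=X$. They contribute at most $\lam_X^n(\lam_{X^*}+O(\theta^{\sqrt n}))^n=(1+o(1))\eta^n$. An irregular string with $X(\sigma)=X$ falls into one of three cases.
\begin{itemize}[nosep]
\item The set $X$ is not dominant. Then $\lam_X\lam_{X^*}<\eta$.
\item The set $X$ is dominant and $\sigma$ has an entry $i\notin X=X^{**}$. Then $J_{ij}\le\theta$ for some $j\in X^*$, so $\psi(\sigma)\le\lam_{X^*}-(1-\theta)\lam_j+o(1)$.
\item The set $X$ is dominant and $\sigma\in X^n$, but some colour has the wrong frequency. By Hoeffding's inequality, the sum of $\lam^\sigma$ over such strings is at most $2qe^{-2\eps^2n}\lam_X^n$.
\end{itemize}
In each case the sum of $\lam^\sigma\psi(\sigma)^n$ is at most $\eta^ne^{-\Omega(n)}$. So it suffices to take $c$ small.
\end{proof}

\subsection{A small separator}
Let $\delta>0$ be a small constant, to be chosen at the end, and put $\beta=\delta2^n/\sqrt n$. Implicit constants in the rest of this section do not depend on $\delta$, although the lower bound on $n$ does. An event is \emph{rare} if it has probability $e^{-\Omega(\beta)}$. By Lemma~\ref{lem:irr}, the event $I(f)>\beta$ is rare.

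We will twice use the following observation.
\begin{itemize}
\item[$(\ast)$] Given the colours on one class, the colours on the other class are independent. The conditioning determines which vertices of the other class are regular, and their types. A regular vertex of type $X$ takes each colour in $X^*$ with conditional probability at least $2r$.
\end{itemize}

Call $R\subseteq V$ \emph{sparse} if $|R|\le2n^{-2/3}2^n$. The number of ways to choose a sparse set and a colouring of it is $\exp(O(n^{-2/3}2^n\log n))=e^{o(\beta)}$. Such a choice defines a map $\tau:V\to2^{[q]}$, where $\tau(v)$ is the set of colours used at least $n^{1/4}$ times on $N(v)\cap R$. We say that $\tau$ \emph{fits} $f$ if it arises from a sparse set coloured as in $f$, and all but at most $2\beta$ vertices $v$ are regular of type $\tau(v)$. Describing a configuration through a small sample is the basic idea of Sapozhenko's container method~\cite{Sap}; compare also the sparse exposure of~\cite{HP}.

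If $I(f)\le\beta$ then some $\tau$ fits $f$. Indeed, put each vertex in $R$ independently with probability $n^{-2/3}$. By Chernoff's bound, a regular vertex $v$ has type $\tau(v)$ with probability $1-e^{-\Omega(n^{1/3})}$. Markov's inequality now provides a suitable sparse $R$.

\begin{lemma}\label{lem:sep}
Outside a rare event, there are a map $\tau$ fitting $f$ and a set $S$ of size $O(\beta)$ with the following properties. Every $v\notin S$ is regular of type $\tau(v)$, and each component of $Q_n-S$ consists of $P$-regular vertices for a single $P\in\cD$.
\end{lemma}

\begin{proof}
Fix a map $\tau$ that fits some colouring, and write $\tau^*(v)=\tau(v)^*$. The set $D$ of vertices $v$ for which $\tau(v)$ is not a dominant set has size at most $2\beta$. Call an edge $uv$ disjoint from $D$
\begin{itemize}[nosep]
\item \emph{tight} if $(\tau^*(u),\tau^*(v))$ is a dominant pattern, that is, if $\tau^*(v)=\tau(u)$;
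\item \emph{slack} if it is a pattern but not a dominant one, that is, if $\tau^*(v)\subsetneq\tau(u)$;
\item \emph{clashing} if it is not a pattern, that is, if $\tau^*(v)\not\subseteq\tau(u)$.
\end{itemize}
These notions are symmetric in $u$ and $v$.

\begin{claim}\label{cl:clash}
If there is a matching of at least $(2+2/r)\beta$ clashing edges, then $\tau$ fits $f$ with probability at most $e^{-\beta/2}$.
\end{claim}

\begin{proof}
Write the matching as $(u_jv_j)_j$ with $v_j$ odd, and condition on the colours of $\cE$. We may assume that at least $2\beta/r$ of the $v_j$ are regular of type $\tau(v_j)$, as otherwise $\tau$ does not fit $f$. By $(\ast)$, each of them independently takes a colour outside $\tau(u_j)$ with probability at least $2r$. When this happens, $u_j$ is not regular of type $\tau(u_j)$. The expected number of such $j$ is at least $4\beta$, and there can be at most $2\beta$ if $\tau$ fits $f$. Chernoff's bound completes the proof.
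\end{proof}

Now suppose that there is no such matching. Let $S_0$ consist of $D$ and the vertices of a fixed maximal matching of clashing edges. Then $|S_0|=O(\beta)$, and every edge disjoint from $S_0$ is tight or slack. Let $s$ be the number of slack edges disjoint from $S_0$.

\begin{claim}\label{cl:slack}
The probability that $\tau$ fits $f$ is at most $\exp(O(\beta)-\Omega(s/n))$.
\end{claim}

\begin{proof}
Suppose that $\tau$ fits $f$. If $f(v)\notin\tau^*(v)$, then at least $n^{1/4}$ edges at $v$ have interaction at most $\theta$. Each edge has two ends, so with $\theta'=\theta^{n^{1/4}/2}$ we have
\[
W(f)\le\prod_v\lam_{f(v)}\prod_{v:\,f(v)\notin\tau^*(v)}\theta'.
\]
Put $x_v=\lam_{\tau^*(v)}+\theta'\lam_{[q]}$. The total weight of the colourings that $\tau$ fits is then at most
\[
\prod_vx_v=\prod_{uv\in E(Q_n)}(x_ux_v)^{1/n}.
\]
We have $x_ux_v=O(1)$ for the at most $n|S_0|$ edges that meet $S_0$. For the other edges, $x_ux_v\le\eta(1+O(\theta'))$ if $uv$ is tight, and $x_ux_v\le\eta e^{-\Omega(1)}$ if it is slack. The claim follows from $\theta'2^n=o(\beta)$ and $Z_{Q_n}\ge\eta^{2^{n-1}}$.
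\end{proof}

There are $e^{o(\beta)}$ maps $\tau$. So, by the two claims, outside a rare event $f$ is fitted by a map with $|S_0|=O(\beta)$ and $s=O(n\beta)$. Let $S_1$ be the set of vertices incident with at least $n/3$ edges that are slack or meet $S_0$. Then $|S_1|=O(\beta)$. Let $S$ consist of $S_0\cup S_1$ and all vertices $v$ that are not regular of type $\tau(v)$.

It remains to show that every edge $uv$ of $Q_n-S$ is tight, since its ends are then $P$-regular for the same $P$. We use the $4$-cycles through $uv$, much as in the study of odd cutsets~\cite{GK}. As $u,v\notin S_1$, there is a $4$-cycle $uu'v'v$ that is disjoint from $S_0$ and in which $uu'$ and $vv'$ are tight. Neither $u'v'$ nor $uv$ is clashing, so
\[
\tau(u)=\tau^*(u')\subseteq\tau(v')=\tau^*(v)\subseteq\tau(u).
\]
Thus $uv$ is tight.
\end{proof}

\subsection{Connectivity of the colour classes}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
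Fix a colour $k$ and two sparse sets $R_1,R_2$ in the same class, and let
\[
Y=Y(R_1,R_2)=N(N(R_1))\cap N(N(R_2)).
\]
Consider the event that $Y$ has no vertex of colour $k$, but contains at least $\beta$ regular vertices whose type $X$ satisfies $k\in X^*$. By $(\ast)$ it has probability at most $(1-2r)^\beta$. So the union of these events over all $k,R_1,R_2$ is rare. Assume that none of them occurs and that the conclusion of Lemma~\ref{lem:sep} holds, with $\tau$ arising from the sparse set $R$. We show that $f$ is $\eps$-ordered.

By Lemma~\ref{lem:harper}, some component $K_0$ of $Q_n-S$ has $(1-O(\delta))2^n$ vertices. These are all $P$-regular for some $P=(A,B)$. Fix $k\in A$. For $u\in K_0\cap\cE$, the neighbours of $u$ of colour $k$ lie in one colour component $\Gamma(u)$. At least one of them is in $R$, since $k\in\tau(u)$.

Put $\xi=\eps/(4q)$. We claim that $\Gamma(u)$ takes a single value on all but at most $\xi2^n$ vertices $u\in K_0\cap\cE$. If not, we can greedily split the colour components of $f^{-1}(k)\cap\cO$ into two families, with unions $X_1$ and $X_2$, such that both sets
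\[
U_i=\{u\in K_0\cap\cE:\Gamma(u)\subseteq X_i\}
\]
have size at least $\xi2^n/2$. Put $R_i=R\cap X_i$, so that $U_i\subseteq N(R_i)$, and let $Y=Y(R_1,R_2)$.

No vertex of $Y$ has colour $k$, as its colour component would meet both $X_1$ and $X_2$. Every vertex of $Y\cap K_0$ is regular of type $B$, and $k\in B^*$. Hence $|Y\cap K_0|<\beta$. By Lemma~\ref{lem:harper}, deleting $S\cup(Y\cap K_0)$ leaves a component $K_1$ with $(1-O(\delta))2^n$ vertices. If $\delta$ is small then $K_1\subseteq K_0$, and $K_1$ meets both $U_1$ and $U_2$. A path in $K_1$ from $U_1$ to $U_2$ contains an odd vertex with neighbours in both sets. That vertex lies in $Y\cap K_0$, a contradiction.

This proves the claim, and the same argument applies to $k\in B$ with the parities exchanged. Delete from $K_0$ the exceptional vertices for all these colours, at most $2q\xi2^n=\eps2^n/2$ in total. For small $\delta$, what remains is a core.
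\end{proof}

\section{Bad blocks via reflection positivity}\label{sec:chess}

In this section and the next, $m\ge4$, $M=m/2$ and $0<\eps\le r/8000$. A block is \emph{good} if the restriction of $f$ to it is an $\eps$-ordered colouring of $Q_n$, and \emph{bad} otherwise. This notion is invariant under all automorphisms of $Q_n$, because $\cD$ is closed under swapping.

For $s\in\Z_M^n$, the \emph{cell} $s$ is the collection of the $2^n$ blocks $\B_t$ with $t\in2s+\{0,1\}^n$. The cells partition the set of blocks. A cell is \emph{bad} if more than $\eps2^n$ of its blocks are bad.

\begin{lemma}\label{lem:cells}
We have $Z_G\le Z_{Q_n}^{M^n}$. Moreover, there is $\kappa=\Omega(2^n/\sqrt n)$ such that any $k$ given cells are all bad with probability at most $e^{-\kappa k}$.
\end{lemma}

\begin{proof}
Let $\chi_t$ be the indicator that $\B_t$ is bad, and let $a\ge0$. Each vertex lies in $2^n$ blocks and each edge lies in $2^{n-1}$. Apply Lemma~\ref{lem:finner} to the functions
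\[
e^{a\chi_t}\prod_{uv\in E(\B_t)}J_{f(u)f(v)}^{\,2^{1-n}},\qquad t\in\Z_m^n .
\]
Using $J_{ij}^2\le J_{ij}$, we obtain
\[
\sum_fW(f)\,e^{a\sum_t\chi_t}\le\bigl(Z_{Q_n}+(e^{a2^n}-1)Z'\bigr)^{M^n},
\]
where $Z'$ is the total weight of the colourings of $Q_n$ that are not $\eps$-ordered. The first assertion is the case $a=0$.

By Proposition~\ref{prop:cube} we may choose $a=\Omega(1/\sqrt n)$ with $e^{a2^n}Z'\le Z_{Q_n}$. Then Lemma~\ref{lem:irr} and $Z_G\ge\eta^{m^n/2}$ give $\E_\mu e^{a\sum_t\chi_t}\le e^{O(m^n/n)}$. By Lemma~\ref{lem:chess},
\[
\E_\mu\exp\Bigl(a\sum_{t\in T}\chi_t\Bigr)\le e^{O(|T|/n)}\qquad\text{for every }T\subseteq\Z_m^n.
\]
Let $T$ index the $k2^n$ blocks of the given cells. By Markov's inequality, these cells are all bad with probability at most $\exp(-k2^n(a\eps-O(1/n)))$.
\end{proof}

\section{Contours and thick interfaces}\label{sec:contour}

\subsection{Smoothing}
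For $y=j+x$ with $j\in\Z$ and $x\in[0,1]$, let $\nu_y$ be the distribution on $\Z_M$ with mass $\cos^2(\pi x/2)$ at $j$ and mass $\sin^2(\pi x/2)$ at $j+1$. For $y\in\cC=[0,M]^n$, let $\nu_y=\bigotimes_i\nu_{y_i}$, a distribution on cells. It depends continuously on $y$ and has the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For every cell $s$ we have $\int_\cC\nu_y(s)\,dy=1$.
\item\label{S2} Any two cells in the support of $\nu_y$ are at $\ell_\infty$-distance at most $1$ in $\Z_M^n$.
\item\label{S3} For every set $\gamma$ of cells, $y\mapsto\nu_y(\gamma)$ is $2$-Lipschitz for the Euclidean metric.
\end{enumerate}
The first two are immediate. For \ref{S3}, suppose that no $y_i$ is an integer, and let $s$ have law $\nu_y$. The variables $\xi_i=\frac{\partial}{\partial y_i}\ln\nu_{y_i}(s_i)$ are independent, with mean $0$ and variance $\pi^2$. Since $\frac{\partial}{\partial y_i}\nu_y(\gamma)=\E[\ind_\gamma(s)\xi_i]$, Bessel's inequality gives $\|\nabla\nu_y(\gamma)\|_2^2\le\pi^2\Var\ind_\gamma\le\pi^2/4$.

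For a set $\gamma$ of cells, define the closed set
\[
R_\gamma=\{y\in\cC:\nu_y(\gamma)\ge\eps\}.
\]
Let $\cC_\gamma$ be a component of $\cC\setminus R_\gamma$ of largest measure, or $\emptyset$ if there is none. Put $\vol(\gamma)=M^n-|\cC_\gamma|$. It is essential that the constant in the next lemma does not depend on $n$.

\begin{lemma}\label{lem:vol}
There is $C_1=C_1(\eps)$ such that $\vol(\gamma)\le C_1M|\gamma|$ and $\vol(\gamma)\le(2|\gamma|)^n$ for every set $\gamma$ of cells.
\end{lemma}

\begin{proof}
Let $U$ be a union of components of $\cC\setminus R_\gamma$, and define
\[
\phi(y)=\ind_U(y)\min\{1,\,2-2\nu_y(\gamma)/\eps\}.
\]
The boundary of $U$ in $\cC$ lies in $R_\gamma$, so \ref{S3} shows that $\phi$ is $(4/\eps)$-Lipschitz. Outside the closed set $T=\{y:\nu_y(\gamma)\ge\eps/2\}$ it equals $\ind_U$ and is locally constant. By \ref{S1}, $|T|\le2|\gamma|/\eps$. As $\phi=1$ on $U\setminus T$ and $\phi=0$ outside $U$, Lemma~\ref{lem:solid}(i) gives
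\begin{equation}\label{eq:iso}
\min\{|U|,M^n-|U|\}\le|T|+\int_\cC|\phi-\bar\phi|\le|T|+\frac{4M}{\eps}|T|\le\frac{10M|\gamma|}{\eps^2}.
\end{equation}
If $|\cC_\gamma|\ge M^n/2$, take $U=\cC_\gamma$ to obtain the first bound. Otherwise, either $|T|\ge|R_\gamma|\ge M^n/2$, or some union $U$ has measure between $M^n/4$ and $3M^n/4$. In both cases $\vol(\gamma)\le M^n\le40M|\gamma|/\eps^2$, using \eqref{eq:iso} in the second.

For the second bound we may assume that $2|\gamma|<M$. Let $I_i$ be the set of $x\in[0,M]$ for which $\nu_x$ gives positive mass to the $i$th coordinate of some cell of $\gamma$. Then $|I_i|\le2|\gamma|<M$ and $R_\gamma\subseteq\prod_iI_i$. The complement of this product in $\cC$ is a union of coordinate hyperplane sections. Every direction occurs, and sections in different directions meet. So this complement is connected, and it has measure at least $M^n-(2|\gamma|)^n$.
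\end{proof}

The \emph{contours} of $f$ are the components of the set of bad cells, where two cells are adjacent if they are at $\ell_\infty$-distance $1$.

\begin{lemma}\label{lem:peierls}
With probability $1-e^{-\Omega(\Lambda)}$, the contours of $f$ satisfy $\sum_\gamma\vol(\gamma)<\eps M^n$.
\end{lemma}

\begin{proof}
Let $z=\kappa/(2C_1M)$. By Lemma~\ref{lem:vol},
\[
e^{z\vol(\gamma)}-1\le z\vol(\gamma)e^{z\vol(\gamma)}\le z\,2^{n|\gamma|}e^{\kappa|\gamma|/2}.
\]
Expand the product of $1+(e^{z\vol(\gamma)}-1)$ over the contours of $f$. Distinct contours are disjoint sets of bad cells, so Lemma~\ref{lem:cells} gives
\[
\E_\mu\exp\Bigl(z\sum_{\text{contours }\gamma}\vol(\gamma)\Bigr)\le\prod_\gamma\Bigl(1+(e^{z\vol(\gamma)}-1)e^{-\kappa|\gamma|}\Bigr),
\]
where the last product is over all connected sets of cells. The adjacency graph has maximum degree at most $3^n$, so there are at most $M^n(e3^n)^k$ such sets of size $k$ \cite[Lemma 2.1]{BCKL}. The product is therefore at most
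\[
\exp\Bigl(zM^n\sum_{k\ge1}\bigl(e\,6^ne^{-\kappa/2}\bigr)^k\Bigr)=e^{o(zM^n)}.
\]
The lemma follows from Markov's inequality, as $zM^n=\Omega(2^nM^{n-1}/\sqrt n)=\Omega(\Lambda)$.
\end{proof}

\subsection{Labels}
It remains to show that $f$ is ordered whenever its contours enclose little volume. This step is deterministic, so we fix $f$. A \emph{face} is a subcube of a block, possibly the whole block. The \emph{label} $L(F)$ of a face $F$ is the set of colour components $\Gamma$ of $f$, taken in the whole torus, such that more than a quarter of the vertices of $F$ have a neighbour in $\Gamma\cap F$.

A \emph{random face} of a block $\B_t$ is a product $F=\prod_iF_i$ with independent factors, where $F_i$ is $\{t_i,t_i+1\}$, $\{t_i\}$ or $\{t_i+1\}$ with probability $\frac12,\frac14,\frac14$ respectively. Equivalently, $F$ is the face through a uniform vertex $v\in\B_t$ spanned by an independent uniform set of directions. In this description $v$ is uniform in $F$, given $F$.

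\begin{lemma}\label{lem:face}
Let $\B$ be a good block with core $K_\B$. Then $L(\B)$ is the set of colour components that meet $N(K_\B)\cap\B$. It has exactly one member for each colour and parity allowed by the pattern of $\B$, and no other members. A random face $F$ of $\B$ has $L(F)=L(\B)$ with probability at least $1-8\eps$.
\end{lemma}

\begin{proof}
Let $\cL$ be the set of colour components that meet $N(K_\B)\cap\B$. It has the stated form by Definition~\ref{def:ordered}, since connectivity in $\B$ implies connectivity in the torus.

Call a vertex $v$ of a face $F\subseteq\B$ \emph{faithful} if $v\in K_\B$ and every colour on $N(v)\cap\B$ also occurs on $N(v)\cap F$. The components that meet $N(v)\cap F$ are then exactly the members of $\cL$ whose parity is opposite to that of $v$. So if fewer than a quarter of the vertices of $F$ are unfaithful, then $L(F)=\cL$. In particular $L(\B)=\cL$.

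A vertex of $K_\B$ sees each colour of its type in at least $rn$ directions. Hence the expected proportion of unfaithful vertices in a random face is at most $\eps+q2^{-rn}\le2\eps$. Markov's inequality completes the proof.
\end{proof}

Let $\tilde\nu_y$ be the law of a uniformly chosen block from a cell with law $\nu_y$.

\begin{lemma}\label{lem:label}
Suppose that the bad cells have $\nu_y$-measure less than $\eps$. Then the bad blocks have $\tilde\nu_y$-measure at most $2\eps$, and some label has $\tilde\nu_y$-probability at least $1-960\eps$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $\B_t$ have law $\tilde\nu_y$, and let $F$ be a random face of $\B_t$. The pairs $(t_i,F_i)$ are independent. Each $t_i$ is supported on four consecutive residues, with a monotone sequence of probabilities. Number these residues $0,1,2,3$ in the direction for which the probabilities satisfy $p_0\ge p_1\ge p_2\ge p_3$.

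Let $g$ be a real function, and put $\Delta_j=g(j)-g(j-1)$. By Cauchy--Schwarz,
\[
\Var g(t_i)\le\sum_{j=1}^3p_j\,(g(j)-g(0))^2\le6\sum_{j=1}^3p_j\Delta_j^2 .
\]
On the other hand, considering the events that $F_i$ is the common vertex of two consecutive edges, we have
\[
\E\Var(g(t_i)\mid F_i)\ge\sum_{j=1}^3\frac14\cdot\frac{p_{j-1}p_j}{p_{j-1}+p_j}\,\Delta_j^2\ge\frac18\sum_{j=1}^3p_j\Delta_j^2,
\]
where terms with $p_j=0$ are read as zero. So Lemma~\ref{lem:tensor} applies with $C=48$.

Apply it to the indicator of each label, and sum over labels. Let $t'$ be a conditionally independent copy of $t$ given $F$. We obtain
\[
1-\sum_\cL\P(L(\B_t)=\cL)^2\le48\,\P(L(\B_t)\ne L(\B_{t'}))\le96\,\P(L(\B_t)\ne L(F)).
\]
By Lemma~\ref{lem:face}, the last probability is at most $2\eps+8\eps$. The largest label probability is at least the sum of the squares, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
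The case $m=2$ is Proposition~\ref{prop:cube}, so let $m\ge4$. Since $\eps\le r/8000$ is arbitrary, by Lemma~\ref{lem:peierls} it suffices to show that $f$ is $2000\eps$-ordered whenever its contours satisfy $\sum_\gamma\vol(\gamma)<\eps M^n$.

By \ref{S2}, the support of each $\nu_y$ meets at most one contour. So the sets $R_\gamma$ are disjoint, and for $y$ outside their union the bad cells have $\nu_y$-measure less than $\eps$. The set $\bigcap_\gamma\cC_\gamma$ has measure at least $(1-\eps)M^n$. By Lemma~\ref{lem:solid}(ii), it lies in a single component $\cC_0$ of $\cC\setminus\bigcup_\gamma R_\gamma$.

For each $y\in\cC_0$, Lemma~\ref{lem:label} provides a label of probability at least $1-960\eps>1/2$. As $\tilde\nu_y$ is continuous in $y$ and $\cC_0$ is connected, this is the same label $\cL$ throughout $\cC_0$. By \ref{S1}, the average of $\tilde\nu_y$ over $\cC$ is the uniform distribution on blocks. Hence a proportion at least $1-963\eps$ of all blocks are good and have label $\cL$. Fix a core in each of these blocks. By Lemma~\ref{lem:face} they all have the same pattern $P$.

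Two blocks are \emph{opposite at $v$} if their intersection is $\{v\}$. In that case each contains half of $N(v)$, and together they contain all of it. Let $K$ be the set of vertices $v$ for which there are two blocks opposite at $v$ that are good, have label $\cL$, and contain $v$ in their cores. Choose a uniform vertex $v$ and a uniform block containing it. This block, and likewise its opposite, fails one of the three requirements with probability at most $964\eps$. So $|K|\ge(1-2000\eps)m^n$.

Each $v\in K$ is $P$-regular, because it is so in each of two opposite blocks. All of its neighbours lie in members of $\cL$, and $\cL$ has at most one member for each colour and parity. Thus $K$ is a core for $f$.
\end{proof}

\section{Sharpness of the exponent}\label{sec:lower}

Let $V_j$ be the set of vertices at distance $j$ from the origin. Every edge joins two consecutive \emph{levels} $V_j$ and $V_{j+1}$. The distance from the origin to a uniform vertex is a sum of $n$ independent log-concave variables, each of variance $\Theta(m^2)$. It is therefore log-concave with variance $\Theta(m^2n)$, and so its point probabilities are $O(1/(m\sqrt n))$ (see~\cite{BMM}). In other words,
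\begin{equation}\label{eq:levels}
|V_j|=O(\Lambda)\quad\text{for all }j.
\end{equation}
Let $h$ be a median of this distance.

\begin{lemma}\label{lem:cut}
If $|j-h|=O(1)$ and $f$ agrees with $P\in\cD$ on $V_j\cup V_{j+1}$, then $P$ captures $f$.
\end{lemma}

\begin{proof}
Each $G^2$-component of $S_P(f)$ lies entirely below level $j$ or entirely above level $j+1$. Its neighbourhood therefore lies in $U=\bigcup_{i\le j}V_i$ or in $U=\bigcup_{i>j}V_i$. By \eqref{eq:levels}, $|U|\le m^n/2+O(\Lambda)$. Only $O(d\Lambda)$ edges leave $U$, so by regularity the sizes of $U\cap\cE$ and $U\cap\cO$ differ by $O(\Lambda)$. Both are thus at most $(1/4+o(1))m^n<(1-\alpha)m^n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The proof of Theorem~\ref{thm:main} shows that $\mu(p\ne1)=o(1)$. So by Lemma~\ref{lem:tv} it suffices to show that $\mu(p\ge2)\ge e^{-O(\Lambda)}$.

(i) A safe colour belongs to both sides of every dominant pattern. Consider the map that recolours all of $V_h\cup V_{h+1}$ with this colour. By \eqref{eq:levels}, it is at most $e^{O(\Lambda)}$-to-one, and it reduces weights by a factor of at most $e^{O(\Lambda)}$. So its image has measure at least $e^{-O(\Lambda)}$. By Lemma~\ref{lem:cut}, each colouring in the image is captured by every dominant pattern.

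(ii) As $H$ is connected and non-trivial, there are distinct dominant patterns $P=(A,B)$ and $P'=(A',B')$, and a walk $x_0,\dots,x_{2k}$ of even length in $H$ from $A$ to $A'$. (If $H$ is bipartite, choose the two patterns so that $A$ and $A'$ lie in the same class.) Take $b\in B$ and $b'\in B'$. Starting from an even level within distance $1$ of $h$, give consecutive levels the constant colours
\[
b,\ x_0,\ \dots,\ x_{2k},\ b',\ x_{2k},\ \dots,\ x_0,\ b .
\]
Colour all other vertices arbitrarily in agreement with $P$. The resulting colourings are homomorphisms, and their total weight is at least $\eta^{m^n/2}e^{-O(\Lambda)}$. By Lemma~\ref{lem:cut} they are captured by both $P$ and $P'$.

It remains to bound $Z_G$. By \cite[Theorem 1.4]{JK} with $m=2$ and $k=1$, there is $\xi\in[1/2,1)$ such that $Z_{Q_n}\le\eta^{2^{n-1}}e^{O(2^n\xi^n)}$. Lemma~\ref{lem:cells} then gives $Z_G\le\eta^{m^n/2}e^{O(m^n\xi^n)}$. Finally, $m^n\xi^n=O(\Lambda)$ when $m\le\xi^{-n/2}$.
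\end{proof}

\section{Torpid mixing and Gibbs measures}\label{sec:app}

Let $\cF_P$ be the set of $\eps$-ordered colourings with pattern $P$, and let $\cF_0$ be the set of colourings that are not $\eps$-ordered. A vertex is $P$-regular for at most one $P$, so these sets are disjoint.

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Take $\eps=r/4\le1/8$, and let $c_0>0$ satisfy $\mu(\cF_0)\le e^{-c_0\Lambda}$. Let $f\in\cF_{(A,B)}$ and $g\in\cF_{(A',B')}$ have different patterns, say with $k\in A\setminus A'$. At least $m^n/4$ even vertices lie in both cores. Each of them has at least $rd$ neighbours where $f$ takes the value $k$ and $g$ does not. So $f$ and $g$ differ on at least $rm^n/4$ vertices. Hence an $(r/5)$-local chain can leave $\cF_P$ only by entering $\cF_0$.

We next find $P$ with
\begin{equation}\label{eq:phase}
e^{-c_0\Lambda/2}\le\mu(\cF_P)\le1/2 .
\end{equation}
Under the first hypothesis, take the most likely pattern. It has probability at least $2^{-q-1}$, and a symmetry maps it to another pattern of the same probability. Under the second hypothesis, Lemmas~\ref{lem:irr} and~\ref{lem:cells} show that for each $P$ the colourings with $S_P(f)=\emptyset$ have measure at least $e^{-O(m^n/n)}=e^{-O(c\Lambda)}$. These colourings all lie in $\cF_P\cup\cF_0$. So for small $c$ the lower bound in \eqref{eq:phase} holds for every $P$, and we take the least likely one.

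Start the chain from $\mu(\cdot\mid\cF_P)$. Its law at any time is at most $\mu/\mu(\cF_P)$ pointwise. It therefore leaves $\cF_P$ within $T$ steps with probability at most $T\mu(\cF_0)/\mu(\cF_P)\le Te^{-c_0\Lambda/2}$. Since $\mu(\cF_P)\le1/2$, the mixing time is $e^{\Omega(\Lambda)}$.

The two dominant patterns of the hard-core model are exchanged by the swap, so this lower bound applies to it. The upper bound is a standard canonical paths argument for graphs of small pathwidth (compare~\cite{BK,Mar}). Join independent sets $I$ and $I'$ as follows. At stage $j=-1,0,1,\dots$, delete the vertices of $I\cap V_{j+1}$ and then add those of $I'\cap V_j$, one at a time. Every state $X$ visited during stage $j$ is independent, and it equals $I'$ below level $j$ and $I$ above level $j+1$.

Let $Y$ be the independent set that equals $I$ below level $j$, equals $I'$ above level $j+1$, and is empty on these two levels. By \eqref{eq:levels}, the triple $(X,Y,j)$ determines $(I,I')$ up to $e^{O(\Lambda)}$ choices, and $\mu(I)\mu(I')\le e^{O(\Lambda)}\mu(X)\mu(Y)$. The paths have length at most $2m^n$, and their transitions have probability $\Omega(m^{-n})$. So the inverse spectral gap is at most $m^{O(n)}e^{O(\Lambda)}=e^{O(\Lambda)}$ by~\cite{Sin}. Heat-bath dynamics has no negative eigenvalues and $\ln(1/\min_I\mu(I))=O(m^n)$, so the mixing time is also $e^{O(\Lambda)}$.
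\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gibbs}]
Fix $n\ge n_0$. Let $m\to\infty$ along a subsequence on which $\mu(\cF_P)\ge2^{-q-1}$ for a fixed $P$, and on which $\mu(\cdot\mid\cF_P)$ converges locally to a measure $\mu_P$. The conditioned measures are invariant under parity-preserving translations. So under them, and under $\mu_P$, each vertex is $P$-regular with probability at least $1-2\eps$.

Let $U\subseteq\Z^n$ be finite. Let $\cF'$ be the event that more than $m^n/2$ vertices are $P$-regular and have no neighbour in $U$. This event does not depend on the colours in $U$, so conditioning on it preserves the conditional law of those colours given the rest. For large $m$ we have $\cF'\triangle\cF_P\subseteq\cF_0$, and $\mu(\cF_0)\to0$. Hence $\mu_P$ has the correct conditional law on $U$, and is a Gibbs measure. A symmetry that moves $P$ maps $\mu_P$ to a different Gibbs measure.
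\end{proof}

\section{Concluding remarks}\label{sec:conc}

\noindent\textbf{The cluster expansion.}
For homomorphism models with $m$ fixed, the polymer models in Definition~\ref{def:muhat} have convergent cluster expansions~\cite{JK}. Our proof does not use this, and we do not prove convergence when $m$ grows or the interactions are soft. For very large $m$ one would expect to need contour models, as suggested in~\cite{JK}. Such an analysis should also identify which patterns are selected when they are not all equivalent.

\medskip
\noindent\textbf{Lower bounds.}
Theorem~\ref{thm:lower} shows that no better exponent holds for all spin systems, in any regime of $m$. We have not proved the matching lower bound for every connected non-trivial $H$ when $m>e^{cn}$, although we expect it to hold. Some systems with soft interactions should have a smaller error than Theorem~\ref{thm:main} gives. In the Ising model, for example, an interface pays for each edge that it cuts, which suggests the exponent $m^{n-1}$.

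\begin{thebibliography}{99}
\bibitem{Bis} M.~Biskup. Reflection positivity and phase transitions in lattice spin models. In \emph{Methods of Contemporary Mathematical Statistical Physics}, Lecture Notes in Math.\ 1970, Springer, 2009.
\bibitem{BMM} S.~Bobkov, A.~Marsiglietti and J.~Melbourne. Concentration functions and entropy bounds for discrete log-concave distributions. \emph{Combin.\ Probab.\ Comput.} 31, 2022.
\bibitem{BK} M.~Bordewich and R.~J.~Kang. Rapid mixing of subset Glauber dynamics on graphs of bounded tree-width. arXiv:1102.3635.
\bibitem{BCKL} C.~Borgs, J.~Chayes, J.~Kahn and L.~Lov\'asz. Left and right convergence of graphs with bounded degree. \emph{Random Structures Algorithms} 42, 2013.
\bibitem{EG} J.~Engbers and D.~Galvin. $H$-coloring tori. \emph{J.\ Combin.\ Theory Ser.\ B} 102, 2012.
\bibitem{Fin} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann.\ Probab.} 20, 1992.
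\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon. Phase transitions and reflection positivity I. \emph{Comm.\ Math.\ Phys.} 62, 1978.
\bibitem{Gal} D.~Galvin. Sampling independent sets in the discrete torus. \emph{Random Structures Algorithms} 33, 2008.
\bibitem{GK} D.~Galvin and J.~Kahn. On phase transition in the hard-core model on $\Z^d$. \emph{Combin.\ Probab.\ Comput.} 13, 2004.
\bibitem{GKRS} D.~Galvin, J.~Kahn, D.~Randall and G.~B.~Sorkin. Phase coexistence and torpid mixing in the $3$-coloring model on $\Z^d$. \emph{SIAM J.\ Discrete Math.} 29, 2015. arXiv:1210.4232.
\bibitem{GT} D.~Galvin and P.~Tetali. On weighted graph homomorphisms. In \emph{Graphs, Morphisms and Statistical Physics}, DIMACS Ser.\ 63, AMS, 2004.
\bibitem{HP} D.~Hadas and R.~Peled. On the critical fugacity of the hard-core model on regular bipartite graphs. arXiv:2603.27144.
\bibitem{Har} L.~H.~Harper. Optimal numberings and isoperimetric problems on graphs. \emph{J.\ Combin.\ Theory} 1, 1966.
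\bibitem{JK} M.~Jenssen and P.~Keevash. Homomorphisms from the torus. \emph{Adv.\ Math.} 430, 2023. Numbering follows arXiv:2009.08315.
\bibitem{Kahn} J.~Kahn. An entropy approach to the hard-core model on bipartite graphs. \emph{Combin.\ Probab.\ Comput.} 10, 2001.
\bibitem{LZ} E.~Lubetzky and Y.~Zhao. On replica symmetry of large deviations in random graphs. \emph{Random Structures Algorithms} 47, 2015.
\bibitem{Mar} M.~Marin. Subexponential and parameterized mixing times of Glauber dynamics on independent sets. arXiv:2504.18427.
\bibitem{Park} J.~Park. Note on the number of balanced independent sets in the Hamming cube. arXiv:2103.11198.
\bibitem{PS} R.~Peled and Y.~Spinka. Long-range order in discrete spin systems. arXiv:2010.03177.
\bibitem{Pis} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math.\ 1206, Springer, 1986.
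\bibitem{Sap} A.~A.~Sapozhenko. On the number of connected subsets with given cardinality of the boundary in bipartite graphs. \emph{Metody Diskret.\ Analiz.} 45, 1987.
\bibitem{Sin} A.~Sinclair. Improved bounds for mixing rates of Markov chains and multicommodity flow. \emph{Combin.\ Probab.\ Comput.} 1, 1992.
\bibitem{Wit} H.~S.~Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM J.\ Appl.\ Math.} 28, 1975.
\end{thebibliography}

\end{document}
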